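\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ep}{\mathrm{E}}
\newcommand{\En}{\mathbb{E}_n}
\newcommand{\Pp}{\mathrm{P}}
\newcommand{\e}{\varepsilon}

\title{An Elementary Proof of the Validity of Confidence Bands in\\
High Dimensional Linear Models with Error-in-variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and self-contained proof of the main results of Belloni,
Chernozhukov and Kaul (2017) on high-dimensional regression with noisy
covariates: the uniform linear representation of their estimator, and the
validity of their simultaneous confidence bands.

The representation follows from one exact identity and H\"older's inequality.
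The bands are validated by one Lindeberg argument, applied to the estimator, to
a bootstrap draw, and to two bootstrap draws stacked together. We use no
coupling, no comparison of Gaussian laws and no bound on sparse eigenvalues.

The proof needs weaker conditions than the original one. An example shows that
a lower bound on the variances of the scores, which the original proof uses but
its theorem does not list, cannot simply be omitted.
\end{abstract}

\noindent\emph{Keywords:} confidence bands, error-in-variables, multiplier
bootstrap, Lindeberg's method.

\section{Introduction}

Regressions with many covariates, each recorded with noise, arise in economics
and in genetics. Regularized methods estimate their coefficients at good rates
when the coefficients are sparse, see \cite{RT,LW,BRT}. Confidence statements
require a further step that removes the bias of regularization. Without
measurement error this step was developed in \cite{ZZ,GBRD,JM}, among others,
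and it was combined with the bootstrap in \cite{ZC}.

In this work we revisit the results of Belloni, Chernozhukov and Kaul \cite{BCK}
for the model with measurement error. They construct an estimator from
orthogonal scores, show that it is asymptotically linear uniformly over a set
$S$ of coefficients, and prove that multiplier bootstrap bands over $S$ have
asymptotically exact coverage, even if $|S|>n$. Their proof relies on bounds for
sparse eigenvalues, on two Gaussian approximation theorems from \cite{CCK16},
and on Strassen's theorem and its conditional version.

Later work offers other tools. A corrected score test for the same type of model
is studied in \cite{LLM}. Theorems 2.1 and 2.2 of \cite{BCCHK} give Gaussian and
bootstrap approximations for general asymptotically linear estimators, building
on \cite{CCK17}. The underlying central limit theorem has been sharpened in
\cite{CCKK22} and recently in \cite{LM,CCKK26}, by more elaborate arguments. The
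customary route from such a theorem to the bootstrap, surveyed in
\cite{CCKK23}, has two more stages: one shows that the sample covariance matrix
of the scores concentrates, and one compares two Gaussian laws with different
covariances.

Our contribution is a proof that omits both stages and assumes nothing beyond
the textbook inequalities listed in Appendix \ref{app:aux}. It rests on three
observations. First, the conditional distribution function of the bootstrap
statistic is determined by its first two moments when its variance vanishes.
Its second moment is the probability that two bootstrap draws both lie in a
cube, that is, that one stacked sum of i.i.d.\ vectors lies in a cube. The
covariance of this sum is \emph{exactly} block diagonal, so the central limit
theorem that handles the estimator also handles the bootstrap. Second, since no
rate is required, this central limit theorem has a one-page proof without
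truncation or induction. Third, the growth condition of \cite{BCK} lets us
control every random matrix entry by entry, so that neither sparse estimators
nor sparse eigenvalues are needed.

Several ingredients are due to others. The use of two replicates goes back to
Hoeffding \cite{Hoe}; see \cite{DZ,BK}, where the replicates converge to a fixed
law. Here there need not be a limit law, and what makes the device work is that
the larger of two sup norms is again a sup norm. Lindeberg's method was combined
with the soft maximum in \cite{Cha}, and the stability of the soft maximum
weights is exploited in \cite{CCK13}. The proof of Lemma \ref{lem:density} is
the monotonicity argument of \cite{CCK15}. Identity (\ref{eq:identity}) is a
version of the usual de-biasing decomposition of \cite{ZZ,GBRD,JM}.

Section \ref{sec:model} recalls the model and the procedure. Section
\ref{sec:main} states the results and compares their conditions with those of
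\cite{BCK}. Section \ref{sec:examples} gives two examples concerning the
variances of the scores. The proofs are in the appendix.

\section{Model and Construction of the Bands}\label{sec:model}

The data are $n$ i.i.d.\ copies of $(y,z)$, where
\begin{equation}\label{eq:model}
y=x^T\beta_0+\xi,\qquad z=x+w\in\R^p,
\end{equation}
and $x$, $w$, $\xi$ are centered and unobserved. As in Section 2 of \cite{BCK},
the parameter is identified by $\Ep[xw^T]=0$ and $\Ep[z\xi]=0$, and the matrix
$\Gamma=\Ep[ww^T]$ is diagonal and, for now, known. No independence among $x$,
$w$ and $\xi$ is assumed. Put
\[
J=\Ep[xx^T],\qquad \zeta=y-z^T\beta_0=\xi-w^T\beta_0,\qquad
R(\beta)=z(y-z^T\beta)+\Gamma\beta .
\]
Then
\begin{equation}\label{eq:moments}
\Ep[zz^T]=J+\Gamma,\qquad \Ep[z\zeta]=-\Gamma\beta_0 .
\end{equation}
We write $\En$ for the sample average, $\|f\|_{n,q}=(\En|f|^q)^{1/q}$ and
$\|f\|_{L^q}=(\Ep|f|^q)^{1/q}$. The Euclidean norm is $\|\cdot\|$, the largest
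absolute entry of a vector or matrix is $\|\cdot\|_\infty$, and $e^j$ is the
$j$th unit vector.

Fix $S\subseteq\{1,\dots,p\}$ with $|S|\ge2$. For $j\in S$ let $\mu_0^j\in\R^p$
hold the coefficients of the population regression of $x_j$ on the other
entries of $x$, with a zero in position $j$. The normal equations say that
$u^j=e^j-\mu_0^j$ satisfies
\begin{equation}\label{eq:normal}
Ju^j=\Sigma_je^j,\qquad\text{where }\ \Sigma_j=1/(J^{-1})_{jj}.
\end{equation}
The orthogonal score and its scale are
\[
\psi_j=(u^j)^TR(\beta_0),\qquad \tau_j=\|\psi_j\|_{L^2},\qquad
\sigma_j=\tau_j/\Sigma_j .
\]

The procedure of \cite{BCK} starts from preliminary estimators $\hat\beta$ and
$\hat\mu^j$, with $\hat\mu^j_j=0$. Let $\hat u^j=e^j-\hat\mu^j$, and let
$\hat\beta^{j,\theta}$ be $\hat\beta$ with its $j$th entry replaced by $\theta$.
Define
\[
\hat\psi_j(\theta)=(\hat u^j)^TR(\hat\beta^{j,\theta}),\qquad
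\hat J=\En[zz^T]-\Gamma,\qquad \hat\Sigma_j=(\hat u^j)^T\hat Je^j .
\]
The function $\theta\mapsto\En\hat\psi_j(\theta)$ is affine with slope
$-\hat\Sigma_j$, and the estimator $\check\beta_j$ is its root. The scale is
estimated by $\hat\tau_j=\|\hat\psi_j(\hat\beta_j)\|_{n,2}$ and
$\hat\sigma_j=\hat\tau_j/\hat\Sigma_j$.

Finally, let $g_1,\dots,g_n$ be independent $N(0,1)$ variables, independent of
the data, and set
\begin{equation}\label{eq:boot}
T^*=\max_{j\in S}\frac{\sqrt n\,|\En[g\,\hat\psi_j(\check\beta_j)]|}{\hat\tau_j},
\qquad \hat F(t)=\Pp(T^*\le t\mid\text{data}).
\end{equation}
For $\alpha\in(0,1)$ the critical value is
$c^*=\inf\{t:\hat F(t)\ge1-\alpha\}$, and the band consists of the intervals
$\check\beta_j\pm c^*\hat\sigma_j/\sqrt n$, $j\in S$. These quantities may be
defined arbitrarily when some $\hat\Sigma_j\le0$ or $\hat\tau_j=0$, an event
whose probability will tend to zero.

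\section{Main Results}\label{sec:main}

The model, $p$, $S$ and a number $s\ge1$ may all depend on $n$. The sequences
$\delta_n\to0$ and $\Delta_n\to0$ are fixed. The letters $c$ and $C$ denote
positive constants that do not depend on $n$ or on the model, and may change
from line to line. A variable $U$ is $\gamma$-subgaussian if
$\Ep e^{tU}\le e^{\gamma^2t^2/2}$ for all real $t$; a vector is
$\gamma$-subgaussian if its projections on unit vectors are. We abbreviate
\[
b=1+\|\beta_0\|,\qquad \rho=\sqrt{\log(np)/n}.
\]

\medskip\noindent\textbf{Condition A.} \emph{The model is that of Section
\ref{sec:model}. Each of $x$, $w$ and $\xi$ is $C$-subgaussian, and the
eigenvalues of $J$ lie in $[c,C]$.}

\medskip\noindent
By (\ref{eq:normal}), this gives $c\le\Sigma_j\le C$ and $\|u^j\|\le C$. Also
$\|\Gamma\|_\infty\le C$.

\medskip\noindent\textbf{Condition B.} \emph{With probability at least
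$1-\Delta_n$, for $q=1,2$,}
\[
\|\hat\beta-\beta_0\|_q\le Cb\,s^{1/q}\rho,\qquad
\max_{j\in S}\|\hat\mu^j-\mu_0^j\|_q\le Cs^{1/q}\rho .
\]

\noindent\textbf{Condition C.} \emph{$b\,s\log(np)\le\delta_n\sqrt n$.}

\medskip
Since $\|\mu_0^j\|\le C$, these conditions follow from their namesakes in
\cite{BCK}. We have dropped the bound on $\|\beta_0\|_\infty$ and all
requirements on the number of nonzero entries of the parameters and of their
estimators. In particular the preliminary estimators need not be thresholded.

\begin{theorem}[Linear Representation]\label{thm:lin}
Under Conditions A, B and C, with probability $1-o(1)$ we have, for all
$j\in S$, that $\hat\Sigma_j\ge c$, that $|\check\beta_j-\beta_{0j}|\le Cb\rho$,
and that
\begin{equation}\label{eq:lin}
\big|\sqrt n\,\Sigma_j(\check\beta_j-\beta_{0j})-\sqrt n\,\En\psi_j\big|
\le C\delta_n .
\end{equation}
The same bound holds with $\hat\Sigma_j$ in place of $\Sigma_j$.
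\end{theorem}

Dividing (\ref{eq:lin}) by $\tau_j=\sigma_j\Sigma_j$ gives Theorem 1 of
\cite{BCK}. (The minus sign in that statement corresponds to reading $\Sigma_j$
as the derivative of the mean score, which is $-\Sigma_j$ in our notation.) The
next theorem is the main result. Let $\tau=\min_{j\in S}\tau_j$.

\begin{theorem}[Simultaneous Bands]\label{thm:band}
Let $\mathcal M_n$ be a class of models that satisfy Conditions A, B and C, with
$\tau>0$, and suppose that, uniformly over $\mathcal M_n$,
\[
\text{\rm(i)}\ \ \delta_n\sqrt{\log|S|}\,/\tau=o(1),\qquad\qquad
\text{\rm(ii)}\ \ (b/\tau)^4\log^7|S|=o(n).
\]
Then
\[
\lim_{n\to\infty}\ \sup_{\mathcal M\in\mathcal M_n}
\Big|\Pp_{\mathcal M}\Big(|\check\beta_j-\beta_{0j}|\le
\frac{c^*\hat\sigma_j}{\sqrt n}\ \text{ for all }j\in S\Big)-(1-\alpha)\Big|=0 .
\]
\end{theorem}

Condition (ii) is equivalent to condition (ii) in Theorem 2 of \cite{BCK}. In
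place of (i), that theorem assumes
\begin{equation}\label{eq:old}
\delta_n\,b\,\Big(1+\max_{j\in S}\|\mu_0^j\|\Big)\log^{3/2}|S|=o(1),
\end{equation}
and Step 2 of its proof also uses that $\tau$ is bounded away from zero.
Together these imply (i), with a factor $b\log|S|$ to spare. The lower bound on
$\tau$ is not listed in the statement in \cite{BCK}, but the statement is false
with no such bound, as Section \ref{sec:counter} shows. Thus Theorem
\ref{thm:band} contains the theorem proved in \cite{BCK}. Its conditions (i) and
(ii) are those that Lemma 1 of \cite{BCK} imposes for the Gaussian approximation
alone, before the bootstrap is considered.

\subsection{Estimated Covariance of the Measurement Error}

When $\Gamma$ is unknown, we replace it by an estimator $\hat\Gamma$ in
$\hat\psi_j(\theta)$ and in $\hat J$, and hence in $\hat\Sigma_j$ and
$\check\beta_j$. The score $\psi_j$ is unchanged.

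\medskip\noindent\textbf{Condition D.} \emph{With probability at least
$1-\Delta_n$, $\hat\Gamma$ is diagonal and
$\|\hat\Gamma-\Gamma\|_\infty\le C\rho$.}

\begin{theorem}\label{thm:est}
Under Conditions A, B, C and D, the conclusions of Theorem \ref{thm:lin} hold
with $\En\psi_j$ replaced by $\En\psi_j+(u^j)^T(\hat\Gamma-\Gamma)\beta_0$.
\end{theorem}

After division by $\tau_j$, this is Theorem 3 of \cite{BCK}.

\section{Examples}\label{sec:examples}

\subsection{Nondegenerate Regression Noise}

Suppose that $\Ep[\xi\mid x,w]=0$ and $\Ep[\xi^2\mid x,w]\ge c$. The score
$\psi_j$ equals $(z^Tu^j)\xi$ plus a function of $(x,w)$, and $\|u^j\|\ge1$.
Hence $\tau_j^2\ge c\,(u^j)^T(J+\Gamma)u^j\ge c^2$. In this case Theorem
\ref{thm:band} applies whenever $\delta_n^2\log|S|\to0$ and
$b^4\log^7|S|=o(n)$.

\subsection{Vanishing Regression Noise}\label{sec:counter}

Let $p=n$, $S=\{1,2\}$, $\beta_0=0$ and $w=0$. Let $x\sim N(0,I_p)$ and
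$\xi\sim N(0,n^{-2/5})$ be independent, so that $\mu_0^j=0$ and
$\tau_j=\tau=n^{-1/5}$. Take $s=\lceil n^{2/5}\rceil$,
$\delta_n=2s\log n/\sqrt n$, and $\hat\beta=\hat\mu^1=\hat\mu^2=\kappa e^3$ with
$\kappa=n^{-3/10}$. Conditions A, B and C hold, also in the form given in
\cite{BCK}, and so do (ii) and (\ref{eq:old}).

Here $\hat\psi_j(\theta)=(x_j-\kappa x_3)(\xi-\kappa x_3-\theta x_j)$ and
$\kappa=o(\tau)$. Therefore $\hat\Sigma_j$ and $\hat\tau_j/\tau$ tend to $1$ in
probability, and
\[
\hat\Sigma_j\check\beta_j=\En\hat\psi_j(0)=\kappa^2+O_\Pp(\tau/\sqrt n).
\]
It follows that $\sqrt n\,\check\beta_j/\hat\sigma_j=n^{1/10}(1+o_\Pp(1))$. On
the other hand $\check\beta_j=o_\Pp(\tau)$, so
$\|\hat\psi_j(\check\beta_j)\|_{n,2}/\hat\tau_j\to1$ in probability and
$c^*=O_\Pp(1)$. The coverage of the band tends to zero.

\appendix

\section{Proofs of Section \ref{sec:main}}

It suffices to argue along an arbitrary sequence of models, with $n$ large.
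Condition C gives $\log(np)=o(\sqrt n)$ and
\begin{equation}\label{eq:growth}
bs\rho^2\le\frac{\delta_n}{\sqrt n},\qquad
s\rho\le bs\rho\le\frac{\delta_n}{\sqrt{\log(np)}}\to0 .
\end{equation}
The family
$\mathcal U=\{z_k:k\le p\}\cup\{z^Tu^j:j\in S\}\cup\{\zeta/b\}$ consists of
$C$-subgaussian variables. By Lemma \ref{lem:moments}, with probability
$1-o(1)$,
\begin{equation}\label{eq:event}
|\En[UV]-\Ep[UV]|\le C\rho\quad\text{and}\quad\|U\|_{n,4}\le C
\qquad\text{for all }U,V\in\mathcal U .
\end{equation}
Facts (F1)--(F4) are stated in Appendix \ref{app:aux}.

\begin{proof}[Proof of Theorem \ref{thm:lin}]
This is the case $\hat\Gamma=\Gamma$ of Theorem \ref{thm:est}, whose proof
closes this section and uses neither Lemma \ref{lem:clt} nor Theorem
\ref{thm:band}.
\end{proof}

The following central limit theorem is the only distributional approximation
that we need.

\begin{lemma}\label{lem:clt}
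For each $n$, let $V_1,\dots,V_n$ be i.i.d.\ centered vectors in $\R^d$,
$d\ge2$, whose entries have variance $1$ and satisfy
$\|V_{1j}\|_{L^q}\le Kq^{3/2}$ for all $q\ge2$. Here $d$ and $K\ge1$ may depend
on $n$. Put $\ell=\log(2d)$ and $W=n^{-1/2}\sum_iV_i$, and let
$G\sim N(0,\Ep[V_1V_1^T])$. If $K^4\ell^7=o(n)$ and
\begin{equation}\label{eq:form}
T=\{1+o_\Pp(\ell^{-1})\}\{\|W\|_\infty+o_\Pp(\ell^{-1/2})\},
\end{equation}
then $\sup_t|\Pp(T\le t)-\Pp(\|G\|_\infty\le t)|\to0$.
\end{lemma}

\begin{proof}
Step 1. (Smoothing.) Fix $\eta\in(0,1)$ and set $\e=\eta/\sqrt\ell$ and
$\lambda=\ell/\e$. Extend vectors $x\in\R^d$ by $x_{d+j}=-x_j$, and define
\[
M(x)=\frac1\lambda\log\sum_{k\le2d}e^{\lambda x_k},\qquad
\pi_k(x)=e^{\lambda(x_k-M(x))},\qquad
f_t(x)=\chi\Big(\frac{M(x)-t}{\e}\Big),
\]
where $\chi:\R\to[0,1]$ is a fixed smooth function equal to $1$ on $(-\infty,0]$
and to $0$ on $[1,\infty)$. The weights $\pi_k(x)$ sum to one. Since
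$\|x\|_\infty\le M(x)\le\|x\|_\infty+\e$,
\begin{equation}\label{eq:sandwich}
1\{\|x\|_\infty\le t-\e\}\le f_t(x)\le1\{\|x\|_\infty\le t+\e\}.
\end{equation}
The first three derivatives of $r\mapsto M(x+rv)$ are $1$, $\lambda$ and
$\lambda^2$ times the mean, the variance and the third central moment of $v_k$,
when $k$ is drawn from $\pi(x+rv)$. Let $A^3=\sum_k\pi_k(x+rv)|v_k|^3$. These
three moments are at most $A$, $A^2$ and $8A^3$ in absolute value, so the chain
rule gives
\[
\Big|\frac{d^3}{dr^3}f_t(x+rv)\Big|
\le C\Big(\frac1{\e^3}+\frac\lambda{\e^2}+\frac{\lambda^2}\e\Big)A^3
\le\frac{C\ell^2}{\e^3}A^3 .
\]
If $\lambda\|v\|_\infty\le1$, then $\pi_k(x+rv)\le e^2\pi_k(x)$ for $0\le r\le1$.
Otherwise $A^3\le\|v\|_\infty^3\le\lambda^9\|v\|_\infty^{12}$. In both cases
$f_t(x+v)$ differs from its second-order Taylor polynomial at $x$ by at most
\begin{equation}\label{eq:taylor}
\frac{C\ell^2}{\e^3}\Big\{\sum_k\pi_k(x)|v_k|^3+\lambda^9\|v\|_\infty^{12}\Big\}.
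\end{equation}

Step 2. (Replacement.) By Cauchy--Schwarz and the unit variances,
$\Ep|V_{1j}|^3\le(\Ep V_{1j}^4)^{1/2}\le CK^2$. By (F2),
$\Ep\|V_1\|_\infty^{12}\le CK^{12}\ell^{18}$. The same bounds hold for $G$.
Replace $V_1,\dots,V_n$ in $W$, one at a time, by independent copies
$G_1,\dots,G_n$ of $G$. At the $i$th replacement apply (\ref{eq:taylor}) with
$v=V_i/\sqrt n$ and with $v=G_i/\sqrt n$, taking for $x$ the sum of the other
$n-1$ terms. This $x$ is independent of $V_i$ and $G_i$, whose first two moments
agree, so the two Taylor polynomials have the same expectation. Summing over
$i$, and writing $\omega=K^4\ell^7/n$,
\begin{equation}\label{eq:swap}
\sup_t|\Ep f_t(W)-\Ep f_t(G)|
\le\frac{C\ell^2}{\e^3}\Big(\frac{K^2}{\sqrt n}
+\frac{\lambda^9K^{12}\ell^{18}}{n^5}\Big)
\le C\Big(\frac{\omega^{1/2}}{\eta^3}+\frac{\omega^5}{\eta^{12}}\Big)\to0 .
\end{equation}
The second inequality uses $\ell^2/\e^3=\ell^{7/2}/\eta^3$,
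$\lambda=\ell^{3/2}/\eta$ and $K\ge1$.

Step 3. (Conclusion.) Suppose first that $T=\|W\|_\infty+o_\Pp(\ell^{-1/2})$, so
that $|T-\|W\|_\infty|\le\e$ with probability $1-o(1)$. By (\ref{eq:sandwich})
and (\ref{eq:swap}), uniformly in $t$,
\[
\Pp(\|G\|_\infty\le t-3\e)-o(1)\le\Pp(T\le t)\le\Pp(\|G\|_\infty\le t+3\e)+o(1).
\]
By Lemma \ref{lem:density}, both Gaussian probabilities are within $C\eta$ of
$\Pp(\|G\|_\infty\le t)$. As $\eta$ is arbitrary, the claim follows in this
case. In particular $\|W\|_\infty=O_\Pp(\sqrt\ell)$, because
$\Ep\|G\|_\infty\le\sqrt{2\ell}$ by (F1). Hence every $T$ of the form
(\ref{eq:form}) equals $\|W\|_\infty+o_\Pp(\ell^{-1/2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:band}]
Let $\ell=\log(2|S|)$ and $X=(\psi_j/\tau_j)_{j\in S}$. By (\ref{eq:moments}),
$\psi_j=(z^Tu^j)\zeta-\Ep[(z^Tu^j)\zeta]$. So $X$ is centered with unit
variances, and by Cauchy--Schwarz and (F1),
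\begin{equation}\label{eq:X}
\|X_j\|_{L^q}\le Kq\quad(q\ge2),\qquad\text{where }K=Cb/\tau\ge1 .
\end{equation}
By (ii), $K^4\ell^7=o(n)$. We show in Step 2 that
\begin{equation}\label{eq:plug}
\max_{j\in S}\frac{\|\hat\psi_j(\check\beta_j)-\psi_j\|_{n,2}}{\tau_j}
=o_\Pp(\ell^{-1}),\qquad
\max_{j\in S}\Big|\frac{\hat\tau_j}{\tau_j}-1\Big|=o_\Pp(\ell^{-1}).
\end{equation}

Step 1. (Main argument.) Let $g'_1,\dots,g'_n$ be a second, independent set of
multipliers, and let $T^{**}$ be the statistic (\ref{eq:boot}) computed from
them. Let $F$ be the distribution function of $\|G\|_\infty$, where
$G\sim N(0,\Ep[XX^T])$. We apply Lemma \ref{lem:clt} three times:
\[
\begin{array}{lll}
\text{statistic}&\text{summands }V_i&\text{Gaussian distribution function}\\[3pt]
T=\max_{j\in S}\sqrt n\,|\check\beta_j-\beta_{0j}|/\hat\sigma_j\quad&X_i&F\\[2pt]
T^*&g_iX_i&F\\[2pt]
\max(T^*,T^{**})&(g_iX_i,\ g_i'X_i)\quad&F^2
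\end{array}
\]
The last column is correct because $gX$ and $g'X$ are uncorrelated and each has
the covariance of $X$. The moment condition holds by (\ref{eq:X}) and
$\|g\|_{L^q}\le\sqrt q$. It remains to check the form (\ref{eq:form}). For $T$,
Theorem \ref{thm:lin} with $\hat\Sigma_j$ gives, uniformly in $j$,
\[
\frac{\sqrt n(\check\beta_j-\beta_{0j})}{\hat\sigma_j}
=\frac{\tau_j}{\hat\tau_j}\big\{\sqrt n\,\En X_j+O_\Pp(\delta_n/\tau)\big\},
\]
and (i) and (\ref{eq:plug}) apply. The $j$th term of $T^*$ is
\[
\frac{\tau_j}{\hat\tau_j}\big|\sqrt n\,\En[gX_j]+D_j\big|,\qquad
D_j=\sqrt n\,\En\big[g\{\hat\psi_j(\check\beta_j)-\psi_j\}\big]/\tau_j .
\]
Given the data, the $D_j$ are centered Gaussian variables, and by
(\ref{eq:plug}) their largest standard deviation is $o_\Pp(\ell^{-1})$. By (F1)
and the conditional Markov inequality, $\max_j|D_j|=o_\Pp(\ell^{-1/2})$. The
same holds for $T^{**}$, which settles the last two rows.

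Given the data, $T^*$ and $T^{**}$ are i.i.d. Therefore, uniformly in $t$,
\begin{equation}\label{eq:two}
\Ep\big[\{\hat F(t)-F(t)\}^2\big]
=\Pp\big(\max(T^*,T^{**})\le t\big)-2F(t)\Pp(T^*\le t)+F(t)^2\to0 .
\end{equation}
Fix $0<\eta<\min(\alpha,1-\alpha)$. Since $F$ is continuous by Lemma
\ref{lem:density}, there are nonrandom $t_\pm$ with $F(t_\pm)=1-\alpha\pm\eta$.
By (\ref{eq:two}), with probability $1-o(1)$ we have
$\hat F(t_-)<1-\alpha<\hat F(t_+)$, and so $t_-\le c^*\le t_+$. The first row of
the table now yields
\[
1-\alpha-\eta-o(1)\le\Pp(T\le c^*)\le1-\alpha+\eta+o(1).
\]
Since $\eta$ is arbitrary, the theorem follows.

Step 2. (Proof of (\ref{eq:plug}).) Work on the event where (\ref{eq:event}),
Condition B and the bounds of Theorem \ref{thm:lin} hold. Fix $j\in S$ and
$\theta\in\{\hat\beta_j,\check\beta_j\}$, and put $v=\hat u^j-u^j$ and
$h=\hat\beta^{j,\theta}-\beta_0$. Then $\|v\|_1\le Cs\rho\le C$,
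$\|h\|_1\le Cbs\rho$, and
\[
\hat\psi_j(\theta)-\psi_j
=(z^Tv)\zeta+v^T\Gamma\beta_0-(z^T\hat u^j)(z^Th)+(\hat u^j)^T\Gamma h .
\]
By (\ref{eq:event}) and Minkowski's inequality, $\|z^Ta\|_{n,4}\le C\|a\|_1$ for
every vector $a$. Moreover $\|\zeta\|_{n,4}\le Cb$ and
$\|z^T\hat u^j\|_{n,4}\le C+C\|v\|_1\le C$. Cauchy--Schwarz, (\ref{eq:growth})
and $\ell\le\log(np)$ give
\[
\frac{\|\hat\psi_j(\theta)-\psi_j\|_{n,2}}{\tau_j}
\le\frac{C(b\|v\|_1+\|h\|_1)}{\tau}
\le\frac{C\delta_n}{\tau\sqrt\ell}=o(\ell^{-1}),
\]
where the last step is (i). With $\theta=\check\beta_j$ this is the first claim.
With $\theta=\hat\beta_j$ it shows that
$\hat\tau_j/\tau_j=\|X_j\|_{n,2}+o(\ell^{-1})$. Finally
$|\|X_j\|_{n,2}-1|\le|\En X_j^2-1|$, and by (F3), (F2) and (\ref{eq:X}),
\[
\Ep\max_{j\in S}|\En X_j^2-1|
\le C\sqrt{\ell/n}\,\big(\Ep\|X\|_\infty^4\big)^{1/2}
\le CK^2\ell^{5/2}/\sqrt n=o(\ell^{-1}).\qedhere
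\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:est}]
Work on the event where (\ref{eq:event}) and the bounds in Conditions B and D
hold. Fix $j\in S$ and write $u=u^j$, $\hat u=\hat u^j$, $v=\hat u-u$ and
$\hat r=\En[z\zeta]+\hat\Gamma\beta_0$. By (\ref{eq:moments}), (\ref{eq:event})
and Condition D,
\[
\|\hat J-J\|_\infty+\|(\hat J-J)u\|_\infty\le C\rho,\qquad
\|\hat r\|_\infty+|u^T\hat r|\le Cb\rho .
\]
Let $a=\hat J\hat u-Ju=(\hat J-J)\hat u+Jv$. The first summand has sup norm at
most $C\rho(1+\|v\|_1)\le C\rho$, and the second has Euclidean norm at most
$C\sqrt s\rho$. Thus
\begin{equation}\label{eq:a}
|a^Th|\le C\rho\,(\|h\|_1+\sqrt s\,\|h\|)\qquad\text{for all }h\in\R^p .
\end{equation}
By (\ref{eq:normal}), $\hat\Sigma_j-\Sigma_j=a^Te^j$. Hence
$|\hat\Sigma_j-\Sigma_j|\le C\sqrt s\rho\to0$ and $\hat\Sigma_j\ge c$.

Now let $h$ be $\hat\beta-\beta_0$ with its $j$th entry set to zero. Then
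$u^TJh=0$ by (\ref{eq:normal}), so
\[
\En\hat\psi_j(\theta)=\hat u^T\{\hat r-\hat J(\hat\beta^{j,\theta}-\beta_0)\}
=\hat u^T\hat r-a^Th-\hat\Sigma_j(\theta-\beta_{0j}).
\]
At the root $\theta=\check\beta_j$ this reads
\begin{equation}\label{eq:identity}
\hat\Sigma_j(\check\beta_j-\beta_{0j})=u^T\hat r+v^T\hat r-a^Th .
\end{equation}
The first term on the right is $\En\psi_j+u^T(\hat\Gamma-\Gamma)\beta_0$. By
H\"older's inequality, (\ref{eq:a}) and Condition B, the other two are at most
$Cbs\rho^2\le C\delta_n/\sqrt n$ in absolute value. This is the representation
with $\hat\Sigma_j$. Since $|u^T\hat r|\le Cb\rho$ and $s\rho\le1$, it also gives
$|\check\beta_j-\beta_{0j}|\le Cb\rho$. Replacing $\hat\Sigma_j$ by $\Sigma_j$
therefore changes the left side of (\ref{eq:identity}) by at most
$Cb\sqrt s\rho^2\le C\delta_n/\sqrt n$.
\end{proof}

\section{Auxiliary Lemmas}\label{app:aux}

We use the following standard facts, in which $d\ge2$ and $\ell=\log(2d)$.
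\begin{itemize}
\item[(F1)] If $U_1,\dots,U_d$ are $\gamma$-subgaussian, then
$\|U_j\|_{L^q}\le C\gamma\sqrt q$ for $q\ge1$, and
$\Ep\max_j|U_j|\le\gamma\sqrt{2\ell}$. See \cite[Proposition 2.5.2]{Ver} and
\cite[Section 2.5]{BLM}.
\item[(F2)] If $\|U_j\|_{L^q}\le Kq^\nu$ for all $j\le d$ and $q\ge2$, then
$\|\max_j|U_j|\|_{L^r}\le eK(r\ell)^\nu$ for $r\ge2$. Indeed, the left side is
at most $d^{1/q}Kq^\nu$ with $q=r\ell$.
\item[(F3)] For i.i.d.\ copies of a vector $Y\in\R^d$,
$\Ep\|\En Y-\Ep Y\|_\infty\le\sqrt{8\ell/n}\,(\Ep\|Y\|_\infty^2)^{1/2}$. This is
symmetrization \cite[Lemma 2.3.1]{VW}, followed by (F1) for the random signs and
Jensen's inequality.
\item[(F4)] If $U$ and $V$ are $C$-subgaussian, then
$\Pp(|\En[UV]-\Ep[UV]|>t)\le2e^{-cn\min(t,t^2)}$ for $t>0$. This is Bernstein's
inequality, see \cite[Lemma 2.7.7 and Corollary 2.8.3]{Ver}.
\end{itemize}

\begin{lemma}\label{lem:density}
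Let $G$ be a centered Gaussian vector in $\R^d$ with unit variances and possibly
singular covariance. Then $\|G\|_\infty$ has a density bounded by
$1+\sqrt{2\log(2d)}$.
\end{lemma}

\begin{proof}
Let $\phi$ and $\Phi$ be the standard normal density and distribution function.
List the variables $\pm G_j$ as $Z_1,\dots,Z_{2d}$, and let $A_k$ be the event
that $k$ is the first index at which their maximum is attained. Write
$Z_l=\Ep[Z_lZ_k]Z_k+N_l$, where the vector $N$ is independent of $Z_k$. As
$\Ep[Z_lZ_k]\le1$, each $Z_k-Z_l$ is nondecreasing in $Z_k$ for fixed $N$. Hence
$H_k(t)=\Pp(A_k\mid Z_k=t)$ is nondecreasing. The maximum $\|G\|_\infty$ has
density $H\phi$, where $H=\sum_kH_k\le2d$ is nondecreasing, and so
\[
H(t)\{1-\Phi(t)\}\le\int_t^\infty H\phi\le1 .
\]
For $t\ge0$, the Mills ratio bound $\phi(t)\le(1+t)\{1-\Phi(t)\}$ shows that the
density is at most $1+t$. For $t>\sqrt{2\log(2d)}$ it is at most
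$2d\,\phi(t)\le1$.
\end{proof}

\begin{lemma}\label{lem:moments}
Let $\mathcal U$ be a family of at most $3p$ functions of one observation, each
$C$-subgaussian, and let $\log(np)=o(\sqrt n)$. Then (\ref{eq:event}) holds with
probability $1-o(1)$.
\end{lemma}

\begin{proof}
As $\rho\le1$, by (F4) the first bound fails for a given pair with probability
at most $2(np)^{-3}$ if its constant is large enough, and there are at most
$9p^2$ pairs.

For the second bound put $Y=\min(U^2,U^4/\sqrt n)$, so that
$U^4\le\sqrt n\,Y+Y^2$. By (F1) there are constants $c_1,C_1>0$ with
$\Ep[U^4e^{c_1U^2}]\le C_1$. Then
\[
\Ep e^{c_1Y}\le1+c_1\Ep[Ye^{c_1Y}]\le\exp(c_1C_1/\sqrt n).
\]
By Markov's inequality, $\sum_iY_i\le(C_1+1/c_1)\sqrt n$ except with probability
$e^{-\sqrt n}$, and in that case
$\sum_iU_i^4\le\sqrt n\sum_iY_i+(\sum_iY_i)^2\le Cn$. Finally
$3pe^{-\sqrt n}\to0$.
\end{proof}

\end{document}
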